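\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\hobs}{h^{\rm obs}}
\newcommand{\given}{\,|\,}
\DeclareMathOperator*{\argmax}{argmax}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\LARGE A short proof of the polynomial rate of nonparametric mixture MLEs
under Gaussian smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Miao, and Shen showed that, in discrete exponential family models, the
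nonparametric MLE of the mixing distribution converges at a polynomial rate in the
Gaussian-smoothed optimal transport (GOT) distance. This paper gives an elementary
proof of their theorem in little more than a page. The GOT distance is controlled by
the moments of the mixing distribution, and each moment is an explicit linear
functional of the mixture density. Bounding these functionals term by term gives a
H\"older inequality between the GOT and Hellinger distances. No polynomial
approximation, truncation, or concentration inequality is needed. The argument also
improves the original exponents, and yields the rate $n^{-1/2+\epsilon}$ for both
Poisson and negative binomial mixtures.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a \emph{discrete exponential family}
\begin{align}\label{eq:family}
f(x\given\theta)=g(\theta)w(x)\theta^x,\qquad x=0,1,2,\ldots,\qquad 0\le\theta\le\theta_*.
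\end{align}
Here the weights $w(x)$ are known and positive, the series
$1/g(\theta)=\sum_{x\ge0}w(x)\theta^x$ has radius of convergence
$\theta_r\in(0,\infty]$, and $\theta_*\in(0,\theta_r)$ is a known constant. We observe
an i.i.d.\ sample $X_1,\ldots,X_n$ from the \emph{mixture density}
\begin{align}\label{eq:model}
h_Q(x):=\int f(x\given\theta)\,\dd Q(\theta),
\end{align}
and estimate the \emph{mixing distribution} $Q$ on $[0,\theta_*]$ by a nonparametric
maximum likelihood estimator (MLE),
\begin{align}\label{eq:MLE}
\hat Q\in\argmax_{Q'\text{ on }[0,\theta_*]}\ \sum_{i=1}^n\log h_{Q'}(X_i).
\end{align}

Under the usual metrics, the best possible rates for this problem are logarithmic
\citep{zhang1995,han2021}. The situation changes under the Gaussian-smoothed optimal
transport (GOT) distance $W_1^\sigma$ of \citet{goldfeld2020}. Under growth conditions
on $1/w$, \citet[display (1.4) and Theorem 3.1]{han2021} proved that
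\begin{align}\label{eq:main}
\sup_{Q\text{ on }[0,\theta_*]}\E W_1^\sigma(Q,\hat Q)\le C(\sigma,\theta_*,w)\,n^{-c(\theta_*,w)},
\end{align}
with a positive exponent that does not involve $\sigma$. Their proof combines a
Jackson-type approximation theorem for smoothed Lipschitz functions, a truncation of
$1/g$, a Markov-type bound on polynomial coefficients, and a tail bound for the
empirical Kullback--Leibler divergence. The degree of the approximation is then tuned
to $n$.

Later work has concentrated on the Poisson family, for which \citet{han2021} obtained
the exponent $1/10-\epsilon$. \citet{teh2023} reached $1/4-\epsilon$ by comparing
Poisson and Gaussian mixtures through Hadamard's three-circle theorem and then applying
the Hellinger risk bound of \citet{jana2022}. \citet{lim2024} reached $1/2-o(1)$ with a
polynomial approximation designed for the Poisson kernel; for the general family
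\eqref{eq:family}, they follow the original proof. \citet{kim2026} proved a related
result for Gamma smoothing, using Laguerre approximation.

The purpose of this paper is to prove \eqref{eq:main}, in its full generality, without
approximating anything. Like \citet{teh2023}, we separate a deterministic comparison of
distances from a Hellinger risk bound. Our comparison rests on a classical identity
that writes each moment of $Q$ as an infinite linear combination of the values
$h_Q(x)$. The coefficients may be unbounded, but the tail of $h_Q$ compensates for
them, so the series can be bounded as it stands. The proof then comes down to checking
that two numerical series converge.

\vspace{0.2cm}
\noindent{\bf Notation.} Write $\mathcal N_\sigma$ for the centered normal law with
variance $\sigma^2>0$ and $\phi_\sigma$ for its density. The GOT distance is
\[
W_1^\sigma(Q,Q'):=\sup_{\ell}\int\ell\,\dd(Q*\mathcal N_\sigma-Q'*\mathcal N_\sigma),
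\]
where $\ell$ ranges over the $1$-Lipschitz functions on $\mathbb R$. Moments are denoted
by $m_j(Q):=\int\theta^j\dd Q(\theta)$. For probability mass functions $u$ and $v$, put
$H^2(u,v):=\sum_x\{\sqrt{u(x)}-\sqrt{v(x)}\}^2$ and
$\KL(u,v):=\sum_xu(x)\log\{u(x)/v(x)\}$. The empirical mass function is
$\hobs(x):=n^{-1}\sum_{i=1}^n\mathbf 1(X_i=x)$, and $0^0:=1$. Numbered references to
\citet{han2021} are to the arXiv version of December 2021.

\vspace{0.2cm}
\noindent{\bf Paper organization.} Section~\ref{sec:prelim} records two standard
estimates. Section~\ref{sec:main} states the theorem and the key lemma, and
Section~\ref{sec:proof} contains the entire proof, including that of the two estimates.
Section~\ref{sec:aux} justifies a remark about the constants and is not used in the
proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nonparametric mixture MLEs}

Since $g\le1/w(0)$ on $[0,\theta_*]$, all mixture densities share the envelope
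\begin{align}\label{eq:envelope}
h_Q(x)\le p(x):=w(x)\theta_*^x/w(0).
\end{align}
Moreover, $\limsup_xp(x)^{1/x}=\theta_*/\theta_r<1$, so
$K_s:=\sum_{x\ge0}p(x)^{1-s}$ is finite for each $s\in(0,1)$. This alone gives a nearly
parametric rate for the mixture density.

\begin{lemma}[Hellinger risk of the MLE]\label{lem:hellinger}
For every $Q$ on $[0,\theta_*]$, $s\in(0,1)$, and $n\ge1$,
\[
\E H^2(h_Q,h_{\hat Q})\le 4K_s\,s^{-1}n^{-s}.
\]
\end{lemma}

Results of this kind are known in sharper forms; see \citet{jana2022} for Poisson
mixtures and \citet{balabdaoui2025} for power series mixtures. Our proof passes through
$\hobs$, as do those of \citet{han2021} and \citet{jana2022}. It then bounds the
expected divergence by Jensen's inequality, in the spirit of \citet{paninski2003}.

\subsection{The GOT distance}

Gaussian smoothing discounts the $j$-th moment by a factor $\sigma^j\sqrt{j!}$.

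\begin{lemma}[Moments control the GOT distance]\label{lem:moment}
For any two distributions $Q,Q'$ on $[0,\theta_*]$,
\[
W_1^\sigma(Q,Q')^2\le\sigma^2\sum_{j\ge1}\frac{\{m_j(Q)-m_j(Q')\}^2}{\sigma^{2j}\,j!}.
\]
\end{lemma}

This lemma combines a weighted Cauchy--Schwarz inequality, as in \citet{goldfeld2020},
with the familiar second-moment calculation for Gaussian mixtures
\citep{ingster2003,cai2011,wu2020}. See \citet{chen2022} for a finer study of moments
in smoothed Wasserstein distances.

\section{Main results}\label{sec:main}

The following is Theorem 3.1 of \citet{han2021}, under the same hypotheses and with an
explicit exponent.

\begin{theorem}\label{thm:main}
In the model \eqref{eq:family}--\eqref{eq:MLE}, assume that, for positive constants
$c_1,c_2,c_3,C_1,C_2,C_3$, either
\begin{itemize}
\item[(i)] $1/w(x)\le C_1C_2^x$ for all $x\ge1$, or
\item[(ii)] $c_1c_2^xx^{c_3x}\le1/w(x)\le C_1C_2^xx^{C_3x}$ for all $x\ge1$.
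\end{itemize}
Define
\[
c_*:=\min\Big\{\frac12,\ \frac{\log(\theta_r/\theta_*)}{\log(C_2/\theta_*)}\Big\}\ \text{ under (i)},
\qquad
c_*:=\min\Big\{\frac12,\ \frac1{2C_3},\ \frac{c_3}{C_3}\Big\}\ \text{ under (ii)}.
\]
Then $c_*>0$, and for all $\sigma>0$ and $c\in(0,c_*)$ there is a constant
$C=C(c,\sigma,\theta_*,w)$ such that
\[
\sup_{Q\text{ on }[0,\theta_*]}\E W_1^\sigma(Q,\hat Q)\le Cn^{-c}\qquad\text{for all }n\ge1.
\]
Under (ii), $C$ depends on $w$ only through $w(0)$ and $c_1,c_2,c_3,C_1,C_2,C_3$.
\end{theorem}

\begin{remark}
The exponents reached in \citet[Section 4.3]{han2021} are, up to an arbitrarily small
loss,
\[
\frac{\log(\theta_r/\theta_*)}{2\log(\theta_r/\theta_*)+4\log C_9}\ \text{ under (i)},
\qquad
\frac1{2+2\max\{4C_3,2C_3/c_3\}}\ \text{ under (ii)},
\]
where $C_9\ge C_2/\theta_*$. Both are smaller than $c_*$. The Poisson family satisfies
(ii) with $c_3=C_3=1$, so $c_*=1/2$. This recovers the exponent of \citet{lim2024},
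though not their finer subpolynomial factors. The negative binomial family has
$\theta_r=1$ and satisfies (i) with any $C_2>1$, so again $c_*=1/2$. In this case the
exponent of \citet{han2021} is below $1/6$, and we have not found the rate
$n^{-1/2+\epsilon}$ in the literature.
\end{remark}

\begin{remark}\label{rem:constants}
Our constants depend on the model as in \eqref{eq:main}, which is the form announced
and proved by \citet{han2021}. The statement of their Theorem 3.1 lists only $\sigma$,
$\theta_*$, and the constants in (i)--(ii) as arguments, omitting $w(0)$ and $\theta_r$.
That list cannot be taken literally: $C$ must depend on $w(0)$, and under (i) the
exponent must depend on $\theta_r$, as it does in their proof. Both facts are verified
in Section~\ref{sec:aux}.
\end{remark}

Theorem~\ref{thm:main} follows at once from Lemma~\ref{lem:hellinger} and the next
inequality, which involves neither the sample nor the estimator.

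\begin{lemma}[H\"older comparison of GOT and Hellinger distances]\label{lem:key}
Assume (i) or (ii), and let $b\in(0,c_*)$. There is a constant
$L=L(b,\sigma,\theta_*,w)$ such that, for any two distributions $Q,Q'$ on $[0,\theta_*]$,
\[
W_1^\sigma(Q,Q')\le L\cdot H(h_Q,h_{Q'})^{2b}.
\]
\end{lemma}

To see where this comes from, integrate
$\theta^j=\sum_{x\ge0}g(\theta)w(x)\theta^{x+j}$ against $Q$. All terms are
nonnegative, so
\begin{align}\label{eq:identity}
m_j(Q)=\sum_{x\ge0}\frac{w(x)}{w(x+j)}\,h_Q(x+j).
\end{align}
This is the classical unbiased estimator of $\theta^j$ in a power series family
\citep{roy1957}. For Poisson mixtures it is the factorial moment formula, which
\citet{zhang2026} exploit to study the MLE when $Q$ has finite support. A truncated
multiplication by $1/g$ also appears in \citet{han2021}. Here we keep the whole series.
Each difference $h_Q(y)-h_{Q'}(y)$ is small for two reasons: the Hellinger distance is
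small, and the envelope $p(y)$ decays. A geometric mean of the two bounds retains a
power of the Hellinger distance and enough decay to sum over both $x$ and $j$.

\section{Proofs}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Condition (i) forces $\theta_*<\theta_r\le C_2$, so $c_*>0$ in both cases. Take
$b=(c+c_*)/2$ and $s=c/b$. By Lemma~\ref{lem:key}, Jensen's inequality, and
Lemma~\ref{lem:hellinger},
\[
\E W_1^\sigma(Q,\hat Q)\le L\,\{\E H^2(h_Q,h_{\hat Q})\}^b\le L\,(4K_s/s)^b\,n^{-c}.
\]
Under (ii), the lower bound on $1/w$ bounds both $K_s$ and the constant $L$ in
\eqref{eq:L} below in terms of the stated parameters.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

\begin{proof}
Write $H=H(h_Q,h_{Q'})$. Under (i), set $C_3:=0$, so that
$1/w(y)\le C_1C_2^yy^{C_3y}$ for $y\ge1$ in both cases.

\medskip\noindent{\bf Step 1.} We bound the moment differences. By \eqref{eq:envelope},
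the numbers $\sqrt{h_Q(y)}$ and $\sqrt{h_{Q'}(y)}$ have sum at most $2\sqrt{p(y)}$, and
they differ by at most $\min\{H,\sqrt{p(y)}\}\le H^{2b}p(y)^{1/2-b}$. Hence
\[
|h_Q(y)-h_{Q'}(y)|\le2H^{2b}p(y)^{1-b}.
\]
Substituting this into \eqref{eq:identity} gives
\begin{align}\label{eq:step1}
|m_j(Q)-m_j(Q')|\le2w(0)^{b-1}H^{2b}\sum_{x\ge0}w(x)\,\theta_*^{(1-b)(x+j)}\,w(x+j)^{-b}.
\end{align}

\medskip\noindent{\bf Step 2.} We separate $x$ from $j$. Convexity of $t\log t$ gives
$(x+j)^{x+j}\le2^{x+j}x^xj^j$. Therefore, for $x\ge0$ and $j\ge1$,
\[
\theta_*^{(1-b)(x+j)}\,w(x+j)^{-b}\le C_1^b\,a_xa_j,
\qquad\text{where }a_x:=r^xx^{bC_3x}\text{ and }r:=\theta_*^{1-b}(2^{C_3}C_2)^b.
\]
Together with \eqref{eq:step1} and Lemma~\ref{lem:moment}, this yields
$W_1^\sigma(Q,Q')\le LH^{2b}$ with
\begin{align}\label{eq:L}
L:=2\sigma C_1^bw(0)^{b-1}\Big(\sum_{x\ge0}w(x)a_x\Big)
\Big(\sum_{j\ge1}\frac{a_j^2}{\sigma^{2j}j!}\Big)^{1/2}.
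\end{align}

\medskip\noindent{\bf Step 3.} Both series converge because $b<c_*$. Under (i), the
first is $\sum_xw(x)r^x$, and $r=\theta_*(C_2/\theta_*)^b<\theta_r$. Under (ii), its
terms with $x\ge1$ are at most $c_1^{-1}(r/c_2)^xx^{(bC_3-c_3)x}$, and $bC_3<c_3$. Since
$j!\ge(j/e)^j$, the terms of the second series are at most
$(er^2/\sigma^2)^jj^{(2bC_3-1)j}$, and $2bC_3<1$ in both cases.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:hellinger} and~\ref{lem:moment}}

\begin{proof}[Proof of Lemma~\ref{lem:hellinger}]
The definition of $\hat Q$ gives $\KL(\hobs,h_{\hat Q})\le\KL(\hobs,h_Q)$, and the
inequality $\log t\ge2(1-t^{-1/2})$ gives $H^2\le\KL$. By the triangle inequality for $H$,
\[
H^2(h_Q,h_{\hat Q})\le4\,\KL(\hobs,h_Q)=\frac4n\sum_{i=1}^n\log\frac{\hobs(X_i)}{h_Q(X_i)}.
\]
Now $\E\{\hobs(X_i)\given X_i\}\le h_Q(X_i)+1/n$, and
$\log(1+t)\le s^{-1}\log(1+t^s)\le t^s/s$ for $t\ge0$. Jensen's inequality,
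conditionally on $X_i$, thus gives
\[
\E\log\frac{\hobs(X_i)}{h_Q(X_i)}\le\E\log\Big(1+\frac1{nh_Q(X_i)}\Big)
\le\frac1{sn^s}\sum_{x\ge0}h_Q(x)^{1-s}\le\frac{K_s}{sn^s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $\Delta:=Q-Q'$ and $u(y):=\int\phi_\sigma(y-\theta)\,\dd\Delta(\theta)$. Since
$\int u=0$, it suffices to consider $1$-Lipschitz functions with $\ell(0)=0$. These
satisfy $\int\ell^2\phi_\sigma\le\sigma^2$, so the Cauchy--Schwarz inequality gives
$W_1^\sigma(Q,Q')^2\le\sigma^2\int u^2/\phi_\sigma$. Completing the square shows that
$\int\phi_\sigma(y-\theta)\phi_\sigma(y-\theta')/\phi_\sigma(y)\,\dd y=e^{\theta\theta'/\sigma^2}$.
By Fubini's theorem and the exponential series,
\[
\int\frac{u^2}{\phi_\sigma}=\iint e^{\theta\theta'/\sigma^2}\,\dd\Delta(\theta)\,\dd\Delta(\theta')
=\sum_{j\ge0}\frac{\{m_j(Q)-m_j(Q')\}^2}{\sigma^{2j}j!},
\]
and the term $j=0$ vanishes.
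\end{proof}

\section{Auxiliary results}\label{sec:aux}

This section serves only to justify Remark~\ref{rem:constants}.

\subsection{Auxiliary lemmas}

\begin{lemma}[Le Cam's two-point bound; {\citealp[Chapter 2]{tsybakov2009}}]\label{lem:lecam}
If the laws of the sample under $Q$ and $Q'$ are within total variation distance $1/2$,
then every estimator has $W_1^\sigma$-risk at least $W_1^\sigma(Q,Q')/4$ at one of $Q,Q'$.
\end{lemma}

\begin{lemma}[M\"untz's distance formula; {\citealp[Section 4.2]{borwein1995}}]\label{lem:muntz}
For a nonnegative integer $m$ and a finite set $J$ of nonnegative integers, the distance
in $L^2[0,1]$ from $\theta^m$ to the span of $\{\theta^j:j\in J\}$ equals
$(2m+1)^{-1/2}\prod_{j\in J}|m-j|/(m+j+1)$.
\end{lemma}

We also use $W_1^\sigma(Q,Q')\ge|m_1(Q)-m_1(Q')|$, which follows by taking $\ell(y)=\pm y$.

\subsection{Proof of Remark~\ref{rem:constants}}

Conditions (i) and (ii) do not restrict $w(0)$. Fix $n$ and the other weights, and let
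$w(0)\to\infty$. Under both $\delta_0$ and $\delta_{\theta_*}$, the sample is
identically zero with probability tending to one. By Lemma~\ref{lem:lecam}, the
worst-case risk is eventually at least $\theta_*/4$. As $n$ is arbitrary, $C$ must
depend on $w(0)$.

The next example shows that, under (i), no positive exponent depending only on
$(\theta_*,C_1,C_2)$ is possible, even if $C$ may depend on $w$.

\begin{proposition}\label{prop:radius}
Let $\theta_*=1$ and let $M\ge8$ be an integer. Put $w(x)=e^{-x/M^2}$ for
$x\in\{M,M^3,M^5,\ldots\}$ and $w(x)=e^{-x}$ otherwise. Then $\theta_r=e^{1/M^2}$,
condition (i) holds with $C_1=1$ and $C_2=e$, and for every $\sigma>0$,
\[
\limsup_{n\to\infty}\ n^{7/M}\inf_{\tilde Q}\sup_{Q\text{ on }[0,1]}\E W_1^\sigma(Q,\tilde Q)>0,
\]
where the infimum is over all estimators.
\end{proposition}

\begin{proof}
Only the last claim needs proof. Let $k$ be a large even power of $M$, and put $N:=Mk$
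and $J:=\{0,\ldots,k\}\cup\{N\}$. Then
\[
T:=\sum_{x\notin J}w(x)\le\sum_{x>k}e^{-x}+\sum_{l\ge1}e^{-M^{2l-1}k}\le2e^{-k}.
\]
Let $\psi$ be the component of $\theta^{N+1}$ orthogonal to $\{\theta^j:j\in J\}$ in
$L^2[0,1]$, scaled to have norm one, and let
$\mu_x:=\int_0^1\theta^x\psi(\theta)\,\dd\theta$. Then $|\mu_x|\le1$ for all $x$, and
$\mu_x=0$ for $x\in J$. By Lemma~\ref{lem:muntz}, for large $k$,
\[
\mu_{N+1}\ge(2N+3)^{-3/2}\Big(\frac{M-1}{M+3}\Big)^{k+1}\ge e^{-6k/M}.
\]
Put $a:=\int_0^1\psi/g=\sum_xw(x)\mu_x$, so that $|a|\le T\le1$. Since
$g(1)\le g(\theta)\le1$ on $[0,1]$, the signed measure
$g(1)\{(\psi/g)\,\dd\theta-a\delta_0\}$ has mass zero and variation norm at most $2$.
It therefore equals $Q-Q'$ for two distributions $Q,Q'$ on $[0,1]$.

We have $h_Q(x)-h_{Q'}(x)=g(1)\{w(x)\mu_x-a\mathbf 1(x=0)\}$, so $h_Q$ and $h_{Q'}$ are
within total variation distance $T$. Thus Lemma~\ref{lem:lecam} applies with
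$n=\lfloor e^k/4\rfloor$. On the other hand,
\[
\frac{m_1(Q)-m_1(Q')}{g(1)}=\sum_{x\ge0}w(x)\mu_{x+1}
\ge w(N)\mu_{N+1}-w(k)-T\ge e^{-7k/M}-3e^{-k}.
\]
For large $k$, the minimax risk at this $n$ is therefore at least $g(1)e^{-7k/M}/8$,
which is of order $n^{-7/M}$.
\end{proof}

\end{document}
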